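\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ERx}{\exists\mathbb{R}(\xi^{\mathbb{Z}})}
\newcommand{\cc}[1]{\textup{\textsc{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\hgt}{\mathrm{h}}
\newcommand{\hW}{\mathrm{h}_{\mathrm{W}}}
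\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Apx}{\mathrm{Apx}}
\newcommand{\agm}{\operatorname{agm}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\vec}{\bm}

\begin{document}

\title[Tight bounds for $\exists\mathbb{R}$ with integer powers]{Tight Complexity Bounds for the Existential Theory of the Reals with Integer Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Existential theory of the reals, integer powers, small witness property, transcendence measures}

\begin{abstract}
We study the existential theory $\ERx$ of the real field with a constant $\xi>0$ and a predicate for its integer powers. Gallego-Hern\'andez and Mansutti placed its satisfiability problem in \cc{NExpTime} for natural numbers $\xi$, in \cc{ExpSpace} for algebraic $\xi$, and in \cc{3Exp} for a family of transcendental numbers that includes $e$, $\pi$ and $e^\pi$. We prove that the problem
\begin{itemize}
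\item is $\ER$-complete, hence in \cc{PSpace}, for every algebraic $\xi$;
\item is $\ER$-complete for $\xi=e^\pi$;
\item is in \cc{ExpSpace} for the rest of that family, and is $\ER$-complete there when the predicate is applied to logarithmically many variables.
\end{itemize}
For arbitrary polynomial-time computable bases with a polynomial root barrier we lower the known bound from \cc{3Exp} to \cc{2Exp}, and we construct such a base for which the problem is \cc{2Exp}-complete. The upper bounds come from a small witness property whose proof applies the root barrier once per variable instead of once per monomial. The result for $e^\pi$ also uses modular functions. As an application, the entropic risk threshold problem with base $e$ and a fixed algebraic aversion factor belongs to $\ER$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The existential theory of the reals (ETR) asks whether a Boolean combination of polynomial inequalities with integer coefficients has a real solution. The problems that reduce to ETR in polynomial time form the class $\ER$, which contains \cc{NP} and is contained in \cc{PSpace}~\cite{Can88}. Two recent preprints, on which nothing below depends, place it in the counting hierarchy~\cite{Mei26,OAI26}.

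We ask what it costs to add to ETR a fixed real constant $\xi>0$ together with a predicate for the set $\xi^\Z=\{\xi^g:g\in\Z\}$. The resulting theory is denoted $\ERx$. The following is known.
\begin{itemize}
\item Van den Dries~\cite{vdD85} proved that the first-order theory of the real field with the predicate $2^\Z$ is decidable. Avigad and Yin~\cite{AY07} gave a quantifier elimination procedure that works for all algebraic bases $\xi>1$. Their time bound is non-elementary even for one block of quantifiers.
\item Gallego-Hern\'andez and Mansutti~\cite[Theorem~1.1]{GM26} obtained elementary bounds for $\ERx$. They showed that satisfiability is in \cc{NExpTime} if $\xi\in\N$, in \cc{ExpSpace} if $\xi$ is algebraic, and in \cc{3Exp} if $\xi$ is one of
\begin{equation}\label{eq:list}
\pi,\quad e^\pi,\quad e^\eta,\quad \alpha^\eta,\quad \ln\alpha,\quad \frac{\ln\alpha}{\ln\beta}
\qquad(\alpha,\beta,\eta\text{ real algebraic},\ \alpha,\beta>1).
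\end{equation}
They also proved decidability for every computable transcendental $\xi$. The only lower bound available to them was $\ER$-hardness, and they asked for the exact complexity~\cite[Section~8]{GM26}.
\end{itemize}

We answer this question for all algebraic bases and for $e^\pi$, and we improve the bound for every other base in~\eqref{eq:list}. Throughout, $s$ is the size of the input formula and $n$ is its number of \emph{power variables}, that is, of variables to which the predicate $\xi^\Z$ is applied.

\begin{theorem}\label{thm:main}
Let $\xi>0$ be a real number. The satisfiability problem for $\ERx$
\begin{enumerate}
\item\label{main:alg} is $\ER$-complete if $\xi$ is algebraic, even when $\xi$ is part of the input;
\item\label{main:epi} is $\ER$-complete if $\xi=e^{\pi\sqrt r}$ for a fixed rational $r>0$, and in particular if $\xi=e^\pi$;
\item\label{main:list} reduces to ETR in time $2^{O(n)}s^{O(1)}$, and so is in \cc{ExpSpace}, if $\xi$ is a fixed number from~\eqref{eq:list}.
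\end{enumerate}
For each fixed base of one of these kinds, formulae with a bounded number of variables can be decided in polynomial time.
\end{theorem}

The theorem is unconditional. Items~(\ref{main:alg}) and~(\ref{main:epi}) are optimal. Item~(\ref{main:list}) gives $\ER$-completeness when $n=O(\log s)$, but we do not prove $\ER$-completeness of the unrestricted problem for bases such as $e$ and $\pi$. We do show that the two properties of these numbers used in our proof cannot yield it, unless $\ER=\cc{ExpTime}$. We also show that no complexity bound covers all computable transcendental bases (Theorem~\ref{thm:lower}).

As in~\cite{GM26}, the central step is a \emph{small witness property}, which bounds the exponents $g$ of the powers $\xi^g$ needed in a solution. For algebraic $\xi$, the exponents in~\cite{GM26} have exponentially many bits. We show that polynomially many suffice, so that an ETR formula can guess them and compute the powers by repeated squaring. The same holds for a transcendental base, provided it has a transcendence measure that is almost linear in the degree. For $e^\pi$, such a measure follows from the method of the Mahler--Manin theorem~\cite{BDGP96}.

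The case $n=0$ of Theorem~\ref{thm:main}(\ref{main:list}) has a consequence for stochastic games. It moves the entropic risk threshold problem of Baier et al.~\cite{BCMP23} from \cc{ExpTime}~\cite[Theorem~7.1]{GM26} to $\ER$ (Section~\ref{sec:risk}).

\section{How the root barrier governs the complexity}\label{sec:barriers}

Theorem~\ref{thm:main} is derived from a statement about classes of bases. The \emph{height} $\hgt(p)$ of a polynomial is the largest absolute value of its coefficients. The first two notions below come from~\cite{GM26}.

\begin{definition}
A function $\sigma\colon\N_{\ge1}^2\to\N$ is a \emph{root barrier} of $\xi$ if every non-constant $p\in\Z[x]$ with $p(\xi)\ne0$ satisfies $\ln|p(\xi)|\ge-\sigma(\deg p,\hgt(p))$. For $c,k\in\N_{\ge1}$, we call the barrier
\begin{itemize}
\item \emph{polynomial}, with exponent $k$, if $\sigma(d,h)=c\,(d+\ceil{\ln h})^k$;
\item \emph{quasi-linear} if $\sigma(d,h)=c\,d\,\ceil{\ln(2dh)}^k$.
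\end{itemize}
\end{definition}

Both kinds of barrier are non-decreasing. So $|p(\xi)|\ge e^{-\sigma(d,h)}$ for all $p$ of degree at most $d$ and height at most $h$ with $p(\xi)\ne0$, constants included. Since $\ln(2d)\le d$, a number with a quasi-linear barrier also has a polynomial one.

A root barrier lets us remove the predicate $\xi^\Z$. To remove the constant $\xi$ as well, we need to describe it very accurately by a short formula.

\begin{definition}
A real number $\xi$ is \emph{succinctly approximable} if, given $m$ in unary, one can compute in polynomial time an ETR formula $\Apx_m(t)$ whose set of solutions is non-empty and contained in $[\xi-2^{-2^m},\xi+2^{-2^m}]$.
\end{definition}

\begin{theorem}\label{thm:upper}
Fix $\xi>0$ with a polynomial root barrier. The satisfiability problem for $\ERx$
\begin{enumerate}
\item\label{up:ql} is $\ER$-complete if $\xi$ is succinctly approximable and has a quasi-linear root barrier;
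\item\label{up:sa} reduces to ETR in time $2^{O(n)}s^{O(1)}$ if $\xi$ is succinctly approximable;
\item\label{up:pt} is in \cc{2Exp} if $\xi$ is polynomial-time computable, and then it is in \cc{P} for formulae with a bounded number of variables.
\end{enumerate}
\end{theorem}

Under the hypothesis of item~(\ref{up:pt}), the bounds of~\cite[Theorem~2.3]{GM26} are \cc{2Exp} for exponent $k=1$ and \cc{3Exp} for $k>1$. The case $k=1$ is in fact $\ER$-complete, because it forces $\xi$ to be algebraic. Indeed, for transcendental $\xi$ and fixed $d>c$, the pigeonhole principle gives polynomials of degree at most $d$ and height at most $h$ with $0<|p(\xi)|=O(h^{-d})$ as $h\to\infty$. For $k\ge3$, the next theorem shows that \cc{2Exp} is the best possible bound.

\begin{theorem}\label{thm:lower}
Let $\mathcal L$ be any decidable language. Each of the following statements holds for some polynomial-time computable transcendental number $\xi>0$.
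\begin{enumerate}
\item\label{low:2exp} $\xi$ has a polynomial root barrier with exponent $3$, and $\ERx$ is \cc{2Exp}-complete.
\item\label{low:exp} $\xi$ has a polynomial root barrier with exponent $3$ and is succinctly approximable, and $\ERx$ is \cc{ExpTime}-hard.
\item\label{low:any} $\mathcal L$ reduces to $\ERx$ in polynomial time.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $[a..b]$ for $[a,b]\cap\Z$ and $\log$ for $\log_2$. For $\vec g\in\Z^n$ we set $\xi^{\vec g}=(\xi^{g_1},\dots,\xi^{g_n})$. All reductions are many-one. A real number is \emph{polynomial-time computable} if a rational within $2^{-N}$ of it can be computed in time polynomial in $N$.

\subsection*{Polynomials and algebraic numbers}
Coefficients of polynomials are written in binary and exponents in unary. The sum of the absolute values of the coefficients of $p$ is denoted $\norm p$. The \emph{Mahler measure} of $p=a\prod_j(x-\gamma_j)$ is $\mathrm M(p)=|a|\prod_j\max(1,|\gamma_j|)$. It is multiplicative, it is unchanged by reversing the coefficients, and $\mathrm M(p)\le\norm p$. The \emph{Weil height} of an algebraic number $\gamma$ with minimal polynomial $p\in\Z[x]$ is $\hW(\gamma)=\ln \mathrm M(p)/\deg p$.

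As in~\cite{GM26}, a real algebraic number is represented by a triple $(f,\rho_1,\rho_2)$, where $f\in\Z[x]$ is non-zero, $\rho_1,\rho_2\in\Q$, and the number is the only root of $f$ in $[\rho_1,\rho_2]$.

\subsection*{The theory $\ERx$}
Formulae are built with $\land$, $\lor$ and $\exists$ from atoms $p(\xi,\vec x)<0$, $p(\xi,\vec x)=0$ and $\xi^\Z(x)$, where $p$ is an integer polynomial and $x$ is a variable. Negated atoms can be expressed in this syntax~\cite[Section~3]{GM26}. For satisfiability we may assume that the input is quantifier-free. An \emph{ETR formula} is one in which neither $\xi$ nor $\xi^\Z$ occurs. We use the following weak form of quantifier elimination.

\begin{theorem}[{\cite[Theorem~1.3.1]{BPR96}}]\label{thm:qe}
An ETR formula of size $s$ with $v$ variables, free or bound, can be turned into an equivalent quantifier-free formula in time $s^{O(v^2)}$. For every non-zero polynomial $p$ of the output, $\deg p$ and $\ln\norm p$ are at most $s^{O(v^2)}$.
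\end{theorem}

\section{A reduction from \texorpdfstring{$\ERx$}{the theory with powers} to ETR}\label{sec:reduction}

Fix $\xi>0$ with a polynomial root barrier. Algorithm~\ref{alg} gives the reduction. Its three steps are discussed in turn below, and only the last one needs $\xi$ to be succinctly approximable. The reduction never runs quantifier elimination: Theorem~\ref{thm:qe} serves only to choose the numbers $b$ and $m$.

\begin{algorithm}[ht]
\caption{Reducing $\ERx$ to ETR.}\label{alg}
\begin{algorithmic}[1]
\Require A quantifier-free formula $\varphi(\vec x)$ of $\ERx$ with power variables $x_1,\dots,x_n$.
\Ensure An ETR sentence that is true if and only if $\varphi$ is satisfiable.
\State $\varphi_1(t,\vec u,\vec x)\gets\varphi$, with each atom $\xi^\Z(x_i)$ replaced by $x_i=u_i$ and $\xi$ replaced by $t$
\State $\chi(t)\gets\exists\vec u\,\exists\vec x:\varphi_1\land\bigwedge_{i=1}^n\Pow_b(t,u_i)$ \Comment{$b$ from Lemma~\ref{lem:step2}}
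\If{$\xi$ is algebraic, represented by $(f,\rho_1,\rho_2)$}
\State \Return $\exists t: f(t)=0\land\rho_1\le t\le\rho_2\land\chi(t)$
\Else
\State \Return $\exists t:\Apx_m(t)\land\chi(t)$ \Comment{$m$ from Lemma~\ref{lem:step3}}
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Step I (line 1): isolating the powers}
The variables $t,u_1,\dots,u_n$ are fresh. We claim that
\begin{equation}\label{eq:step1}
\varphi\text{ is satisfiable}\iff \exists\vec x\,\varphi_1(\xi,\xi^{\vec g},\vec x)\text{ holds for some }\vec g\in\Z^n.
\end{equation}
Given a solution of $\varphi$, take $u_i=x_i$ if $x_i\in\xi^\Z$ and $u_i=1$ otherwise. Every atom then keeps its truth value. Conversely, $x_i=\xi^{g_i}$ implies $\xi^\Z(x_i)$, and $\varphi$ contains no negations.

\subsection{Step II (line 2): bounding the exponents}
The next proposition is our small witness property. It is proved in Section~\ref{sec:witness}.

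\begin{proposition}\label{prop:witness}
Let $\xi>0$ with $\xi\ne1$, and let $n,D,H,c,k,W\in\N_{\ge1}$ satisfy
\[
2^W\ge\max\bigl\{\,2\,(n+2)!\,D^{n+1},\ \ 3^{c+1},\ \ \ceil{\ln H},\ \ (9k(n+1))^2\,\bigr\}.
\]
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(d,h)=c\,d\,\ceil{\ln(2dh)}^k$ is a root barrier of $\xi$, and $b=9k(n+1)W$;
\item[(b)] $\sigma(d,h)=c\,(d+\ceil{\ln h})^k$ is a root barrier of $\xi$, and $b=9k^{n+1}(n+1)W$.
\end{enumerate}
Then for every $\vec g\in\Z^n$ there is $\vec g'\in\Z^n$, with all $|g_i'|<2^b$, such that $p(\xi,\xi^{\vec g})$ and $p(\xi,\xi^{\vec g'})$ have the same sign (negative, zero or positive) for all $p\in\Z[t,u_1,\dots,u_n]$ with $\deg p\le D$ and $\norm p\le H$.
\end{proposition}

We express powers with bounded exponents by repeated squaring, as in~\cite[Section~6.1]{GM26}, except that here the formula itself chooses the bits. Let $\Pow_b(t,u)$ be
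\[
\exists w_0\dots w_b\,\exists z_0\dots z_b:\ w_0=t\land\bigwedge_{j<b}w_{j+1}=w_j^2\land\bigwedge_{j\le b}(z_j=1\lor z_j=w_j)\land u\,w_b=z_0\cdots z_b .
\]
For $t>0$, it holds exactly when $u=t^g$ for some $g\in[-2^b..2^b-1]$.

\begin{lemma}\label{lem:step2}
One can choose $b=2^{O(n)}s^{O(1)}$ so that $\varphi$ is satisfiable if and only if $\chi(\xi)$ holds. If $\xi$ has a quasi-linear root barrier, one can choose $b=s^{O(1)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:step1}, $\chi(\xi)$ implies that $\varphi$ is satisfiable, and if $n=0$ or $\xi=1$ the converse holds for every $b$. Assume $n\ge1$ and $\xi\ne1$. By Theorem~\ref{thm:qe}, $\exists\vec x\,\varphi_1$ is equivalent to a quantifier-free formula $\psi(t,\vec u)$ whose polynomials satisfy $\deg p\le D$ and $\norm p\le H$, with $D$ and $\ln H$ at most $2^{s^{O(1)}}$. So Proposition~\ref{prop:witness} applies with $W=s^{O(1)}$, and gives $b$ of the stated size. If $\varphi$ is satisfiable, then $\psi(\xi,\xi^{\vec g})$ holds for some $\vec g$. The truth of $\psi$ depends only on the signs of its polynomials. Hence $\psi(\xi,\xi^{\vec g'})$ holds, and so does $\chi(\xi)$.
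\end{proof}

\subsection{Step III (lines 3--6): removing the constant}
For algebraic $\xi$, the output is plainly equivalent to $\chi(\xi)$. A transcendental $\xi$ is replaced by an approximation. The idea of replacing real constants by short programs that approximate them to doubly exponential accuracy appears in~\cite{ABKM09}.

\begin{lemma}\label{lem:step3}
Let $\xi>0$ be transcendental with a polynomial root barrier, and let $\chi(t)$ be an ETR formula of size $s'$. For some $m=(s')^{O(1)}$ depending only on $\xi$ and $s'$, the truth value of $\chi(t)$ is constant on the interval $|t-\xi|\le2^{-2^m}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:qe}, the truth of $\chi(t)$ is determined by the signs of non-zero polynomials $p\in\Z[t]$ with $\deg p\le R$ and $\ln\norm p\le R$, for an integer $R=2^{(s')^{O(1)}}$. None of them vanishes at $\xi$, so $|p(\xi)|\ge\exp(-c(2R)^k)$. On $[\xi-1,\xi+1]$ we have $|p'|\le Re^R(\xi+1)^R$. Thus $p$ has no root within $2^{-2^m}$ of $\xi$ once $m$ exceeds a suitable constant multiple of $\log(2R)$.
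\end{proof}

\subsection{Correctness and running time (Proof of Theorem~\ref{thm:upper})}
Lemmas~\ref{lem:step2} and~\ref{lem:step3} show that Algorithm~\ref{alg} is correct when $\xi$ is succinctly approximable. It runs in time $(s+b)^{O(1)}$. This gives item~(\ref{up:sa}) and the upper bound in item~(\ref{up:ql}). Hardness holds because ETR is a fragment of $\ERx$.

For item~(\ref{up:pt}), let $\xi$ be polynomial-time computable. Then the sign of $p(\xi)$, for $p\in\Z[x]$, can be computed in time polynomial in $\deg p$ and $\log\hgt(p)$~\cite[Section~4.3]{GM26}. We build $\chi(t)$, eliminate its quantifiers by Theorem~\ref{thm:qe}, and evaluate the result at $\xi$. This takes time $2^{(s+b)^{O(1)}}$, which is doubly exponential in $s$.

Suppose finally that the number of variables is bounded. The formula $\psi$ from the proof of Lemma~\ref{lem:step2} is then computable in polynomial time, and $D$ and $\ln H$ are $s^{O(1)}$. So $W$ and $b$ can be taken in $O(\log s)$. We try the polynomially many vectors $\vec g'$ with entries below $2^b$ in absolute value. For each of them we evaluate $\psi(\xi,\xi^{\vec g'})$ in polynomial time, after clearing negative powers of $\xi$.\qed

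\section{Finding small exponents (Proof of Proposition~\ref{prop:witness})}\label{sec:witness}

The number $p(\xi,\xi^{\vec g})$ is a sum of integer multiples of powers of $\xi$. A standard way to analyse such a sum is to cut it at large gaps between exponents; see~\cite{CKS99,Len99} and~\cite[Section~5.1]{GM26}. Searching for the gaps monomial by monomial costs one application of the root barrier per monomial, and there may be exponentially many. We instead find a single gap that works for all $p$ at once, by a dimension count with $n+1$ steps. We then shrink $\vec g$ while preserving this gap. This last step is in the spirit of Frank and Tardos~\cite{FT87}.

Set $\theta=\max(\xi,1/\xi)$, $K=2\,(n+2)!\,D^{n+1}$ and $\kappa=3^{c+1}$. In both cases of the proposition $\sigma(1,1)=c$, so the polynomial $x-1$ gives $\theta\ge1+|\xi-1|\ge1+e^{-c}$. Hence $\kappa\ln\theta\ge1$. Define increasing integers by
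\begin{equation}\label{eq:T}
T_0=1,\qquad T_{i+1}=KT_i+\kappa\,\sigma(KT_i,H)+\kappa\ceil{\ln H}.
\end{equation}
Let $E=[-D..D]^{n+1}$. For $\vec a=(a_0,\dots,a_n)\in\Q^{n+1}$, put $\ell(\vec a)=a_0+a_1g_1+\dots+a_ng_n$.

\subsection{A common gap}

\begin{lemma}\label{lem:gap}
There are $i\in[0..n]$ and a subspace $V\subseteq\Q^{n+1}$ such that $|\ell(\vec a)|\le KT_i$ for all $\vec a\in E\cap V$, and $|\ell(\vec a)|>T_{i+1}$ for all $\vec a\in E\setminus V$.
\end{lemma}

\begin{proof}
Let $V_i$ be the span of $\{\vec a\in E:|\ell(\vec a)|\le T_i\}$. Then $V_0\subseteq\dots\subseteq V_{n+1}$, and $V_0$ contains $(1,0,\dots,0)$. These $n+2$ spaces have dimensions in $[1..n+1]$, so $V_i=V_{i+1}$ for some $i\le n$. Call this space $V$. The second inequality holds because $V=V_{i+1}$.

Because $V=V_i$, it has a basis $\vec v_1,\dots,\vec v_r\in E$ with all $|\ell(\vec v_j)|\le T_i$. Write $\vec a\in E\cap V$ as $\sum_j\lambda_j\vec v_j$. Apply Cramer's rule to $r$ coordinates on which the basis is independent. The denominator is a non-zero integer, so $|\lambda_j|\le r!\,D^r$. Therefore $|\ell(\vec a)|\le r\cdot r!\,D^r\,T_i\le KT_i$.
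\end{proof}

\subsection{Shrinking the exponents}
Fix $i$ and $V$ as in Lemma~\ref{lem:gap}. For an unknown vector $\vec g'\in\Z^n$, write $\ell'(\vec a)=a_0+\sum_ja_jg_j'$ and consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\ell'(\vec a)&=\ell(\vec a)&&\text{for all }\vec a\in E\cap V,\\
\ell'(\vec a)&\ge T_{i+1}+1&&\text{for all }\vec a\in E\text{ with }\ell(\vec a)>T_{i+1}.
\end{aligned}
\end{equation}
It has the solution $\vec g$. Its coefficients are at most $D$ in absolute value, and its constant terms are at most $T_{i+1}+1+D\le2T_{i+1}$.

We use a classical bound (\cite{GS78}, in the form of~\cite[Theorem~17.1]{Sch86}). If an integer system $A\vec y\le\vec c$ in $n$ unknowns has an integer solution, then it has one whose entries are bounded by $n+1$ times the largest absolute value of a subdeterminant of $[A\ \vec c]$. The number of rows plays no role. In our system the subdeterminants are at most $(n+1)!\,D^n\cdot2T_{i+1}$. So we can fix a solution $\vec g'$ of~\eqref{eq:system} with
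\begin{equation}\label{eq:gbound}
\max_j|g_j'|\le KT_{i+1}\le KT_{n+1}.
\end{equation}

\begin{lemma}
If $\deg p\le D$ and $\norm p\le H$, then $p(\xi,\xi^{\vec g})$ and $p(\xi,\xi^{\vec g'})$ have the same sign.
\end{lemma}

\begin{proof}
Write $p=\sum_{\vec a}c_{\vec a}t^{a_0}u_1^{a_1}\cdots u_n^{a_n}$, with $\vec a$ ranging over $[0..D]^{n+1}$. The difference of two such vectors lies in $E$. Partition them into classes modulo $V$. In each class $C$, choose $\vec a_C$ minimising $\ell$, and let
\[
q_C(x)=\sum_{\vec a\in C}c_{\vec a}\,x^{\ell(\vec a-\vec a_C)}\in\Z[x].
\]
We have $\deg q_C\le KT_i$ by Lemma~\ref{lem:gap}, and $\sum_C\norm{q_C}\le H$. The equations in~\eqref{eq:system} give
\[
p(\xi,\xi^{\vec g})=\sum_Cq_C(\xi)\,\xi^{\ell(\vec a_C)},\qquad
p(\xi,\xi^{\vec g'})=\sum_Cq_C(\xi)\,\xi^{\ell'(\vec a_C)},
\]
with the same polynomials $q_C$. Discard the classes with $q_C(\xi)=0$. If none is left, both values are zero.

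Otherwise, let $C$ be a remaining class that maximises $\xi^{\ell(\vec a_C)}$. For any other remaining class $C'$, the vector $\vec a=\vec a_{C'}-\vec a_C$ lies in $E\setminus V$ and satisfies $\xi^{\ell(\vec a)}\le1$. Hence $\xi^{\ell(\vec a)}<\theta^{-T_{i+1}}$. Apply the inequalities in~\eqref{eq:system} to $\vec a$ or $-\vec a$. They show that $\ell'(\vec a)$ has the sign of $\ell(\vec a)$ and that $|\ell'(\vec a)|>T_{i+1}$. So $\xi^{\ell'(\vec a)}<\theta^{-T_{i+1}}$ too.

Divide the first sum by $\xi^{\ell(\vec a_C)}$ and the second by $\xi^{\ell'(\vec a_C)}$. Each becomes $q_C(\xi)$ plus an error of absolute value strictly less than
\[
H\,\theta^{KT_i-T_{i+1}}\le e^{-\sigma(KT_i,H)}\le|q_C(\xi)|.
\]
The first inequality follows from~\eqref{eq:T} and $\kappa\ln\theta\ge1$, and the second is the root barrier. Both values therefore have the sign of $q_C(\xi)$.
\end{proof}

\subsection{The size of the exponents}
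By~\eqref{eq:gbound}, it remains to show $W+\log T_{n+1}<b$. Recall that $K$, $\kappa$, $c$ and $\ceil{\ln H}$ are at most $2^W$. Suppose $T_j\le2^\beta$ with $\beta\in\N$.

In case~(b), each of the three summands of $T_{j+1}$ in~\eqref{eq:T} is at most $2^{2W+k(W+\beta+1)}$. So $\log T_{j+1}\le k\beta+6kW$. By induction, $\log T_{n+1}\le6(n+1)k^{n+1}W$, which suffices.

In case~(a), we have $2^{W/2}\ge9k(n+1)\ge18$. Hence $2^{W/2}\ge W$ and $2^W\ge9k(n+1)W$. As long as $\beta\le7k(n+1)W$, it follows that
\[
\ceil{\ln(2KT_jH)}\le1+W+\beta+2^W\le2^{W+1}.
\]
Each summand of $T_{j+1}$ is then at most $2^{\beta+3W+k(W+1)}$, so $\log T_{j+1}\le\beta+7kW$. By induction, $\log T_{n+1}\le7k(n+1)W$. This completes the proof of Proposition~\ref{prop:witness}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:bases}

We now verify the hypotheses of Theorem~\ref{thm:upper} for each family of bases. By~\cite[Section~6]{GM26}, algebraic numbers and the numbers in~\eqref{eq:list} are polynomial-time computable and have polynomial root barriers. In the transcendental cases these barriers are the measures of~\cite{Wal78}. The numbers $e^{\pi\sqrt r}$ are also polynomial-time computable, since this property is preserved by products and by $\exp$~\cite[Sections~3 and~6.2]{GM26}. Their root barrier is obtained in Section~\ref{sec:epi}. The last sentence of Theorem~\ref{thm:main} thus follows from Theorem~\ref{thm:upper}(\ref{up:pt}).

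\subsection{Proof of Theorem~\ref{thm:main}(\ref{main:alg}): algebraic bases}
Let $\xi$ be represented by $(f,\rho_1,\rho_2)$, and let $p\in\Z[x]$ have degree $d\ge1$ and height $h$. By~\cite[Theorem~A.1]{Bug04}, either $p(\xi)=0$ or
\[
\ln|p(\xi)|\ge-\deg f\cdot\ln\bigl((d+1)h\bigr)-d\,\ln\bigl((\deg f+1)\,\hgt(f)\bigr).
\]
So $\xi$ has a quasi-linear root barrier with $k=1$ and $c=2\deg f+\ceil{\log\hgt(f)}$. The base enters the choice of $b$ only through the condition $2^W\ge3^{c+1}$. Hence $b$, and the running time of Algorithm~\ref{alg}, are polynomial in the combined size of $\varphi$ and $(f,\rho_1,\rho_2)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(\ref{main:list}): classical constants}
By Theorem~\ref{thm:upper}(\ref{up:sa}) and~\cite{Can88}, it suffices to show that the numbers in~\eqref{eq:list} are succinctly approximable. The next lemma does so, and it also covers $e^{\pi\sqrt r}$. It transcribes into ETR the arithmetic-geometric mean method of Brent and Salamin~\cite{Bre76,Sal76}.

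\begin{lemma}\label{lem:agm}
The succinctly approximable numbers include $\pi$ and all real algebraic numbers. They are closed under products, reciprocals, $\exp$ and $\ln$, wherever these are defined.
\end{lemma}

\begin{proof}
The number $\varepsilon=2^{-2^m}$ is definable with $m$ squarings. Increasing $m$ by one squares $\varepsilon$, so it is enough to achieve error $O(\varepsilon)$ for all large $m$. The claims on algebraic numbers, products and reciprocals are then immediate.

For $0<x\le1$, let $a_0=1$, $b_0=x$, $a_{j+1}=(a_j+b_j)/2$ and $b_{j+1}=\sqrt{a_jb_j}$. The common limit $\agm(x)$ lies in every interval $[b_j,a_j]$. Gauss's formula and the asymptotics of the complete elliptic integral~\cite[Chapters~1 and~7]{BB87} give
\begin{equation}\label{eq:agm}
\frac{\pi}{2\agm(x)}=\ln\frac4x+O(x)\qquad(x\to0).
\end{equation}
The numbers $\delta_j=\ln(a_j/b_j)$ satisfy $\delta_{j+1}=\ln\cosh(\delta_j/2)\le\min(\delta_j/2,\delta_j^2/8)$.

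Fix a compact interval $I\subseteq(0,\infty)$ with $1$ in its interior. For $y\in I$, run the iteration from $x=\varepsilon^2/y$ and put $f(y)=1/(2a_{2m+1})$. The function $f$ is continuous, and its graph has an ETR definition of size $m^{O(1)}$. For large $m$ we have $0\le\delta_0\le2^{m+1}$. Hence $\delta_{m+1}\le1$ and $\delta_{2m+1}\le8\cdot8^{-2^m}=8\varepsilon^3$. By~\eqref{eq:agm}, $1/\agm(x)=O(2^m)$, so replacing $\agm(x)$ by $a_{2m+1}$ costs $O(2^m\varepsilon^3)=O(\varepsilon^2)$. Therefore
\[
f(y)-f(1)=\frac{\ln y}{\pi}+O(\varepsilon^2)\qquad\text{uniformly for }y\in I.
\]
It follows that
\[
\tilde\pi\coloneqq\frac{\varepsilon}{f(1+\varepsilon)-f(1)}=\pi+O(\varepsilon),\qquad
\Lambda(y)\coloneqq\tilde\pi\,\bigl(f(y)-f(1)\bigr)=\ln y+O(\varepsilon).
\]
This handles $\pi$. Now let $\zeta$ be succinctly approximable, and let $\tilde\zeta$ range over the solutions of its formula $\Apx_m$. If $\zeta>0$, choose $I$ with $\zeta$ in its interior; then $\Lambda(\tilde\zeta)=\ln\zeta+O(\varepsilon)$. For $e^\zeta$, choose $I$ with rational endpoints and with $e^\zeta$ in its interior. For large $m$, the equation $\Lambda(y)=\tilde\zeta$ has a solution $y\in I$ by the intermediate value theorem, and every such solution is $e^\zeta+O(\varepsilon)$.
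\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(\ref{main:epi}): the bases \texorpdfstring{$e^{\pi\sqrt r}$}{exp(pi sqrt r)}}\label{sec:epi}
By Lemma~\ref{lem:agm} and Theorem~\ref{thm:upper}(\ref{up:ql}), we only need a quasi-linear root barrier. The measure for $e^\pi$ used in~\cite{GM26} is at least quadratic in the degree and does not suffice. We first reduce the task to bounding distances to roots.

\begin{lemma}\label{lem:roots}
Let $\xi>0$. Suppose there are $c,k\in\N_{\ge1}$ such that
\begin{equation}\label{eq:approx}
|\xi-\gamma|\ge\exp\bigl(-c\,d\,\ceil{\ln(2dh)}^k\bigr)
\end{equation}
whenever $\gamma\in\mathbb C$ is a root of an integer polynomial of degree $d\ge1$ and height $h$. Then $\xi$ and $1/\xi$ have quasi-linear root barriers.
\end{lemma}

\begin{proof}
The hypothesis makes $\xi$ transcendental. Choose $\rho\in(0,1)$ so that the disc $|z-\xi|\le\rho$ avoids $0$ and the unit circle. For some $\theta>1$, either $|z|\ge\theta$ on the whole disc or $|z|\le1/\theta$ on the whole disc.

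Let $p$ have degree $d\ge1$ and height $h$, and put $\mu=\ceil{\ln(2dh)}$. Suppose $p$ has $j$ roots in the disc, counted with multiplicity. Considering $p$ or its reversal, we get $\theta^j\le\mathrm M(p)\le\norm p\le e^\mu$. Factoring $p$ over $\mathbb C$ then gives
\[
|p(\xi)|\ge\rho^d\exp(-j\,c\,d\,\mu^k)\ge\exp\bigl(-O(d\,\mu^{k+1})\bigr).
\]
For $1/\xi$, use $p(1/\xi)=\xi^{-d}p^*(\xi)$, where $p^*$ is the reversal of $p$.
\end{proof}

\begin{proposition}\label{prop:epi}
For every rational $r>0$, the number $q=e^{-\pi\sqrt r}$ satisfies the hypothesis of Lemma~\ref{lem:roots} with $k=64$.
\end{proposition}

The method of proof is due to Barr\'e-Sirieix, Diaz, Gramain and Philibert~\cite{BDGP96}, and Barr\'e~\cite{Bar97} made it quantitative. We claim no novelty for it. We give a full proof because we need the linear dependence on $d$, and we make no attempt to optimise $k$. Below, implied constants depend only on $r$.

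\subsubsection*{Tools}
For $|z|<1$, let
\begin{gather*}
E_4(z)=1+240\sum_{j\ge1}\frac{j^3z^j}{1-z^j},\qquad
E_6(z)=1-504\sum_{j\ge1}\frac{j^5z^j}{1-z^j},\\
\Delta=\frac{E_4^3-E_6^2}{1728}=z\prod_{j\ge1}(1-z^j)^{24},\qquad J=\frac{E_4^3}{\Delta}.
\end{gather*}
We use five facts.
\begin{enumerate}
\item[(F1)] The Taylor coefficients of $E_4^3$ and $\Delta$ are integers of polynomial growth. So both functions are bounded by $X^{O(1)}$ on the circle $|z|=1-1/X$, for $X\ge2$.

\item[(F2)] \emph{Nesterenko's multiplicity estimate}~\cite[Theorem~3]{Nes96}, in a special case. Let $L_1,L_2\ge1$, and let $P(z,x,y)\ne0$ be a complex polynomial of degree at most $L_1$ in $z$ and at most $L_2$ in each of $x$ and $y$. Then $P(z,E_4(z),E_6(z))$ vanishes at $0$ to order $O(L_1L_2^3)$.

\item[(F3)] \emph{Siegel's lemma.} A system of at most $U/2$ homogeneous linear equations in $U$ unknowns, with integer coefficients bounded by $X\ge1$, has a non-zero integer solution bounded by $UX$.

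\item[(F4)] \emph{Liouville's inequality}~\cite[Proposition~3.14]{Wal00}. If $\gamma,\beta$ are algebraic, $P\in\Z[x,y]$ and $P(\gamma,\beta)\ne0$, then
\[
-\ln|P(\gamma,\beta)|\le[\Q(\gamma,\beta):\Q]\,\bigl(\ln\norm P+\hW(\gamma)\deg_xP+\hW(\beta)\deg_yP\bigr).
\]

\item[(F5)] For $\nu\in\N_{\ge1}$, the number $J(q^\nu)$ is an algebraic integer of degree $O(\nu^{3/2})$, and its conjugates have modulus at most $e^{O(\nu)}$. In particular its Weil height is $O(\nu)$.
\end{enumerate}

To see (F5), write $q^\nu=e^{2\pi\ii\tau}$ with $\tau=\ii\nu\sqrt r/2$. This $\tau$ is imaginary quadratic, with discriminant $-\delta$ where $\delta=O(\nu^2)$. By complex multiplication~\cite[Theorem~11.1 and Proposition~13.2]{Cox13}, $J(q^\nu)$ is an algebraic integer, and its conjugates are the values $J(e^{2\pi\ii\tau'})$ at $\tau'=(-b+\ii\sqrt\delta)/(2a)$. Here $(a,b,c)$ ranges over the reduced primitive forms, which satisfy $4ac-b^2=\delta$ and $|b|\le a\le c$. We have $|b|\le\sqrt{\delta/3}$, and $a$ divides $b^2+\delta$. An integer $X\ge1$ has $O(X^{1/4})$ divisors, so there are $O(\delta^{3/4})$ such forms. Finally, $\sqrt3/2\le\operatorname{Im}\tau'\le\sqrt\delta/2$, and $zJ(z)$ is bounded on $|z|\le e^{-\pi\sqrt3}$. So each conjugate is $O(e^{\pi\sqrt\delta})$.

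\begin{proof}[Proof of Proposition~\ref{prop:epi}]
Let $\gamma$ be a root of an integer polynomial of degree $d\ge1$ and height $h$. Put
\[
N=\max\bigl(N_0,\ceil{\ln(2dh)}\bigr),\qquad S=N^8,\qquad L=N^{14},\qquad\lambda=\ln(1/q),
\]
where the integer $N_0$ is sufficiently large in terms of $r$. No implied constant depends on $N_0$. The minimal polynomial of $\gamma$ has Mahler measure at most $(d+1)h$, so
\begin{equation}\label{eq:gamma}
\deg\gamma\le d,\qquad \deg\gamma\cdot\hW(\gamma)\le N,\qquad\ln(dL)=O(N).
\end{equation}

\emph{Step 1: an auxiliary function.}
We look for a non-zero $A=\sum_{a<dL}\sum_{b<L}c_{ab}\,x^ay^b\in\Z[x,y]$ such that
\[
F(z)=\Delta(z)^LA(z,J(z))=\sum_{a,b}c_{ab}\,z^aE_4(z)^{3b}\Delta(z)^{L-b}
\]
vanishes to high order at $0$. There are $U=dL^2$ unknowns, and we require the first $\lfloor U/2\rfloor$ Taylor coefficients of $F$ to vanish. By (F1) and Cauchy's estimate on $|z|=1-1/U$, these equations have integer coefficients bounded by $U^{O(L)}=e^{O(LN)}$. By (F3), there is a solution with $\norm A\le e^{O(LN)}$.

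The polynomials $x^3$ and $x^3-y^2$ are algebraically independent. So $F$ is given by a non-zero polynomial in $z,E_4,E_6$, of degree at most $dL$ in $z$ and at most $3L$ in each other variable. By (F2), the order $M$ of $F$ at $0$ satisfies
\begin{equation}\label{eq:M}
dL^2/3\le M=O(dL^4).
\end{equation}
Let $G(z)=F(z)/z^M$. It is holomorphic on the unit disc, and $G(0)$ is a non-zero integer. On $|z|=1-1/M$ we have $|G|\le4\norm AM^{O(L)}\le e^{O(LN)}$. By the maximum principle, the same bound holds on $|z|\le\sqrt q$.

\emph{Step 2: a point where $G$ is not small.}
Let $\omega(z)=\prod_{\nu=1}^S(1-z/q^\nu)$. The residue theorem gives
\[
\frac1{2\pi\ii}\oint_{|z|=\sqrt q}\frac{G(z)}{z\,\omega(z)}\,dz
=G(0)-\sum_{\nu=1}^S\frac{G(q^\nu)}{\prod_{j\in[1..S]\setminus\{\nu\}}(1-q^{\nu-j})}.
\]
On the contour, $|\omega(z)|\ge q^{-S^2/2}(\sqrt q-q)^S$. So the left side has modulus at most $q^{S^2/2}e^{O(S+LN)}$. This is at most $1/2$, because $S^2=N^{16}$ and $LN=N^{15}$. Each denominator on the right has modulus at least $\prod_{j\ge1}(1-q^j)^2>0$, since $q^{-j}-1\ge1-q^j$. As $|G(0)|\ge1$, there is $\nu\in[1..S]$ with $|G(q^\nu)|=\Omega(1/S)$. Together with Step~1, this gives $\bigl|\ln|G(q^\nu)|\bigr|=O(LN)$.

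Fix this $\nu$, and set $\beta=J(q^\nu)$ and $P(x,y)=A(x^\nu,y)$. We have $P(q,\beta)=q^{\nu M}G(q^\nu)\Delta(q^\nu)^{-L}$, and the product expansion of $\Delta$ shows $|\ln\Delta(q^\nu)|=O(\nu)$. Hence $\ln|P(q,\beta)|=-\lambda\nu M+O(\nu LN)$. Since $LN/M\le3N^{-13}$, we obtain
\begin{equation}\label{eq:twosided}
e^{-2\lambda\nu M}\le|P(q,\beta)|\le\tfrac12e^{-\lambda\nu M/2}.
\end{equation}

\emph{Step 3: replacing $q$ by $\gamma$.}
Suppose that $|q-\gamma|<e^{-3\lambda SM}$. Then $|\gamma|<1$. By (F5), the derivative of $x\mapsto P(x,\beta)$ on the unit disc is bounded by
\[
\nu dL\,\norm A\max(1,|\beta|)^L\le e^{O(\nu LN)}\le e^{\lambda SM}.
\]
So $|P(\gamma,\beta)-P(q,\beta)|<e^{-2\lambda SM}\le|P(q,\beta)|$. With~\eqref{eq:twosided}, this yields $0<|P(\gamma,\beta)|\le e^{-\lambda\nu M/2}$. Now (F4), (F5) and~\eqref{eq:gamma} give
\[
\lambda\nu M/2\le O(\nu^{3/2})\cdot\bigl(d\cdot O(LN)+N\cdot\nu dL+d\cdot O(\nu)\cdot L\bigr)=O(\nu^{5/2}dLN).
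\]
By~\eqref{eq:M}, it follows that $L=O(S^{3/2}N)$, that is, $N^{14}=O(N^{13})$. This is false for large $N_0$.

We conclude that $|q-\gamma|\ge e^{-3\lambda SM}$. The proposition follows, because $SM=O(dN^{64})$ and $N\le N_0\ceil{\ln(2dh)}$.
\end{proof}

By Lemma~\ref{lem:roots}, $e^{\pi\sqrt r}=1/q$ has a quasi-linear root barrier. This finishes the proof of Theorem~\ref{thm:main}.

\section{Hard bases (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}

We use a construction in the style of Liouville. The base $\xi$ is defined by an equation $\sum_i\xi^{a_i}=1/2$ with rapidly growing exponents. A short formula can single out $\xi^{a_i}$ and test the divisors of $a_i$, and we store a language in these divisors.

\subsection{The base}
Let $\mathcal L\subseteq\{0,1\}^*$ be decided by a deterministic machine $\mathcal M$. For $l\ge1$, let $\tau_l$ be the total number of steps of $\mathcal M$ on all words of length $l$, and let $R_l=2^{3l+3}$. For a word $w$ of length $l$, let $\hat w$ be the integer with binary expansion $1w$, and put
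\[
I_w=[\hat w^3..(\hat w+1)^3-1]\subseteq[2^{3l}..R_l-1].
\]
These intervals are pairwise disjoint. Let $N_l$ be the product of all primes that lie in some $I_w$ with $w\in\mathcal L$ and $|w|=l$.

Set $a_0=1$ and $a_1=4$. For $i\ge1$, define $a_{i+1}$ as follows.
\begin{itemize}
\item If $i=6l+6$ with $l\ge1$, it is the least integer $a\ge\max(a_i^2,\tau_l)$ with $a\equiv N_l\pmod{R_l!}$.
\item Otherwise, $a_{i+1}=a_i^2$.
\end{itemize}
Thus $a_i\ge2^{2^i}$ for $i\ge1$, and $R_l!\le2^{R_l^2}\le a_{6l+6}$. Let $\xi$ be the unique number in $(0,1/2)$ with $\sum_{i\ge0}\xi^{a_i}=1/2$. Comparing with a geometric series, for every $i$ we have
\begin{equation}\label{eq:tail}
\xi^{a_i}<\frac12-\sum_{j<i}\xi^{a_j}<2\xi^{a_i}.
\end{equation}

\begin{lemma}\label{lem:compute}
The number $\xi$ is polynomial-time computable. If $\mathcal M$ runs in time $O(2^l)$ on words of length $l$, then $\xi$ is also succinctly approximable.
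\end{lemma}

\begin{proof}
For $N\ge1$, let $\Phi_N(x)=\sum_{a_i\le N}x^{a_i}$, and let $\xi_N\in(0,1/2]$ be the positive solution of $\Phi_N(x)=1/2$. Since $\Phi_N'\ge1$ on $[0,\infty)$, inequality~\eqref{eq:tail} gives $0\le\xi_N-\xi\le1/2-\Phi_N(\xi)\le2^{-N}$.

The terms $a_i\le N$ can be listed in time $N^{O(1)}$. Having found $a_i$, stop if $a_i^2>N$. Otherwise, if $i=6l+6$, simulate $\mathcal M$ on the words of length $l$ for $N$ steps in total. If the simulation does not finish, then $a_{i+1}>N$ and we stop. If it finishes, we can compute $a_{i+1}$ in polynomial time, as $N_l\le R_l!\le N$. Bisection then approximates $\xi_N$, which proves the first claim.

For the second claim take $N=2^m$. A term $a_i\le N$ with $i\ge1$ has $2^i\le m$. Under the stated time bound, $a_{i+1}$ is computable from it in time $2^{O(i)}m^{O(1)}=m^{O(1)}$. So the exponents of $\Phi_N$ can be listed in binary in time $m^{O(1)}$. Repeated squaring gives an ETR formula of size $m^{O(1)}$ whose only solution is $\xi_N$.
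\end{proof}

\begin{lemma}\label{lem:cubic}
The number $\xi$ is transcendental. If $\mathcal M$ runs in time $O(2^{2^l})$ on words of length $l$, then $\xi$ has a polynomial root barrier with exponent $3$.
\end{lemma}

\begin{proof}
Let $p\in\Z[x]$ have degree $d\ge1$ and height $h$. Put $y=d+\ceil{\ln h}$, so that $\norm p\le e^y$. Let $i\ge2$ be least with $a\coloneqq a_i\ge8y$, and let $f=2\sum_{j\le i}x^{a_j}-1$. The reversal of $f$ satisfies Eisenstein's criterion at $2$, so $f$ is irreducible. As $d<a$, the resultant of $p$ and $f$ is a non-zero integer.

In the Sylvester matrix, add multiples of the other columns to the last one, so that its entries become numbers $\xi^jp(\xi)$ and $\xi^jf(\xi)$ with $j\ge0$. Expanding along this column gives
\[
1\le(a+d)\,\norm p^a\norm f^d\max(|p(\xi)|,|f(\xi)|)\le e^{3ay}\max(|p(\xi)|,|f(\xi)|),
\]
where we used $a+d\le e^a$ and $\norm f=2i+3\le e^a$. By~\eqref{eq:tail} and $a\ge8y\ge8$,
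\[
|f(\xi)|<4\cdot2^{-a^2}<e^{-3a^2/8}\le e^{-3ay}.
\]
Hence $|p(\xi)|\ge e^{-3ay}>0$, and $\xi$ is transcendental.

Under the stated time bound, $\tau_l\le a_{6l+6}^2$ for all large $l$, so $a_{j+1}=O(a_j^2)$. Since $a_{i-1}<8y$, we get $a=O(y^2)$ and $\ln|p(\xi)|\ge-O(y^3)$.
\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduce}
The language $\mathcal L$ reduces to $\ERx$ in polynomial time.
\end{lemma}

\begin{proof}
Given $w$ of length $l\ge1$, put $\nu=6l+7$ and consider
\[
\bigwedge_{i=0}^{\nu}\Bigl(\xi^\Z(u_i)\ \land\ 2u_i\le1-2\sum_{j<i}u_j<4u_i\Bigr).
\]
An interval $(y/2,y]$ contains at most one power of $\xi$, because $\xi<1/2$. By~\eqref{eq:tail} and induction on $i$, the only solution is $u_i=\xi^{a_i}$. With $j$ ranging over $[0..3l+2]$, add the constraints
\begin{gather*}
\xi^\Z(v_0),\qquad v_{j+1}=v_j^2,\qquad(y_j=0\land z_j=1)\lor(y_j=1\land z_j=v_j),\\
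u_\nu=\prod_jz_j,\qquad \hat w^3\le\sum_j2^jy_j<(\hat w+1)^3.
\end{gather*}
They say that $\xi^{a_\nu}=v_0^{\,Y}$ for some $v_0\in\xi^\Z$ and $Y\in I_w$. So the whole formula, which is computable in polynomial time, is satisfiable exactly when $a_\nu$ has a divisor in $I_w$.

Every element of $I_w$ divides $R_l!$, so this happens exactly when $N_l$ has a divisor in $I_w$. A composite divisor of $N_l$ is at least $2^{6l}\ge R_l$, and $1\notin I_w$. Hence the formula is satisfiable if and only if $w\in\mathcal L$ and $I_w$ contains a prime. By Ingham's theorem~\cite{Ing37}, there is a prime between any two sufficiently large consecutive cubes. The finitely many remaining words are handled by a table.
\end{proof}

Lemmas~\ref{lem:compute}--\ref{lem:reduce} prove Theorem~\ref{thm:lower}(\ref{low:any}). By padding, there are a \cc{2Exp}-complete language decidable in time $O(2^{2^l})$ and an \cc{ExpTime}-complete language decidable in time $O(2^l)$. Applying the lemmas to the first language gives item~(\ref{low:2exp}), where membership comes from Theorem~\ref{thm:upper}(\ref{up:pt}). Applying them to the second gives item~(\ref{low:exp}).\qed

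\section{An application: entropic risk in \texorpdfstring{$\ER$}{ER}}\label{sec:risk}

Fix a base $\beta>1$ and an aversion factor $\eta>0$. The input of the entropic risk threshold problem~\cite{BCMP23} is a turn-based stochastic game with rational probabilities and non-negative rational rewards, together with a rational threshold. The question is whether the optimal value of $-\frac1\eta\log_\beta\mathbb E[\beta^{-\eta X}]$ reaches the threshold, where $X$ is the total reward.

\begin{corollary}
If $\eta$ is algebraic and $\beta$ is $e$ or algebraic, then the entropic risk threshold problem is in $\ER$, and hence in \cc{PSpace}.
\end{corollary}

\begin{proof}
By~\cite{BCMP23} and Step~I of the proof of~\cite[Theorem~7.1]{GM26}, the problem reduces in polynomial time to the satisfiability of a formula with the constant $\xi=\beta^{-\eta}$ and no power predicate. Apply Theorem~\ref{thm:main}(\ref{main:list}) with $n=0$.
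\end{proof}

\section{Conclusion and open problems}

For algebraic bases and for $e^{\pi\sqrt r}$, integer powers add nothing to the complexity of ETR. For the class of polynomial-time computable bases with a polynomial root barrier, the worst-case complexity is exactly \cc{2Exp}.

The main problem left open is whether $\ERx$ is $\ER$-complete for $e$, $\pi$ and the other numbers in~\eqref{eq:list}. By Theorem~\ref{thm:lower}(\ref{low:exp}), a polynomial root barrier and succinct approximability are not enough for this, unless $\ER=\cc{ExpTime}$. It would suffice to prove inequality~\eqref{eq:approx} for these numbers. For $e$ and $\pi$, that inequality is what Waldschmidt's conjecture~\cite[Conjecture~4.14]{Wal04} predicts for the forms $\ln\gamma-1$ and $\gamma+\ii\ln(-1)$.

Inequality~\eqref{eq:approx} does hold for almost every $\xi$, with $k=1$. Indeed, the polynomials of degree $d$ and height $h$ have at most $(2dh)^{4d}$ roots in total. The reals within $(2dh)^{-6d}$ of one of these roots form a set of measure at most $2(2dh)^{-2}$, so the Borel--Cantelli lemma applies. By Lemmas~\ref{lem:roots} and~\ref{lem:step2}, for almost every base the predicate $\xi^\Z$ can therefore be removed in polynomial time, leaving only the constant $\xi$.

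A second problem concerns polynomial root barriers with exponent $k=2$. Exponent $1$ gives $\ER$-completeness and exponent $3$ allows \cc{2Exp}-completeness, but we do not know the worst case in between.

\end{document}
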